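# MORSE THEORY AND HIGHER ANALYTIC TORSION: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Goette's formula for the Bismut–Lott torsion form of a bundle with a fibre-wise Morse function. The flat coefficient bundle is arbitrary, no transversality is assumed, and all degrees are covered, including degree zero. The proof uses neither the theorems of Bismut–Zhang and Bismut–Goette nor their intermediate results.

2020 *Mathematics Subject Classification.* Primary 58J52; Secondary 57R22, 57Q10.

Cheeger [C] and Müller [M] proved that analytic torsion equals Reidemeister torsion for unitarily flat bundles. Bismut and Zhang [BZ1] treated arbitrary flat bundles by means of the Witten deformation. Bismut and Lott [BL] extended analytic torsion to a differential form on the base of a fibre bundle, and Bismut and Goette [BG] computed this form when there is a fibre-wise Morse–Smale gradient field. Goette [G] removed the Smale condition. His proof replaces one of the intermediate results of the monograph [BG] and imports the others.

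There is a short proof in degree zero, for odd dimensions and unimodular metrics, due to Braverman [Br] and building on [BFK]. For families, Puchol, Zhang and Zhu [PZZ] compare higher torsion classes under unitarity assumptions, using functoriality and gluing theorems. Puchol and Yan [PY] allow birth-death points, for unitarily flat bundles and under a transversality condition, and they build on [BG]. These results do not contain the theorem of [G].

Let $p\colon M\to B$ be a smooth bundle with closed $n$-dimensional fibres, a horizontal subbundle $T^HM$ and a vertical metric $g^{TX}$. Let $(F,\nabla^F)\to M$ be a flat complex vector bundle with a Hermitian metric $g^F$, and let $H\to B$ be its fibre-wise cohomology. Let $h\colon M\to\mathbb R$ be Morse on each fibre, with critical covering $\hat p\colon C\to B$, vertical gradient $\nabla h$, and splitting $TX|_C=T^sX\oplus T^uX$. The flat bundle
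$$V=\hat p_*\big(F|_C\otimes o(T^uX)\big)$$
is graded by the Morse index. It carries a metric $g^V$ induced by $g^F$, and an endomorphism $h^V$ induced by $h|_C$.

A *Thom–Smale model* (Definition 1.1) provides a flat superconnection $A'$ on $V$ and an integration map $I\colon\Omega^*(M;F)\to\Omega^*(B;V)$. It determines a torsion form $T(A',g^V,h^V)$ and a metric $g^H_V$ on $H$. Let $\psi$ be the Mathai–Quillen current, so that $d\big((\nabla h)^*\psi\big)=e(\nabla^{TX})-(-1)^{\operatorname{ind}_h}\delta_C$, and put
$${}^0J(E)=\frac12\sum_{k\ge1}\zeta'(-2k)\operatorname{ch}(E)^{[4k]} .$$

**0.1. Theorem** ([G], Theorem 0.1). *Thom–Smale models exist. For each of them, modulo exact forms on $B$,*
$$\begin{aligned}&\mathcal T(T^HM,g^{TX},\nabla^F,g^F)-T(A',g^V,h^V)-\widetilde{\operatorname{ch}}{}^{\rm o}(\nabla^H,g^H_{L_2},g^H_V)\\&\qquad=-\int_{M/B}\operatorname{ch}^{\rm o}(\nabla^F,g^F)\,(\nabla h)^*\psi+\hat p_*\big((-1)^{\operatorname{ind}_h}\,{}^0J(T^sX-T^uX)\big)\operatorname{rk}F .\end{aligned}$$

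As in [BZ1] and [BG], we integrate a closed form around a rectangle in the plane of the time $t$ and the Witten parameter $T$. The proof is shorter for four reasons.

1. For small $t$ we subtract an explicit exact form before passing to the limit. What remains requires only the leading term of the local index theorem.
2. We cut the rectangle at $t=T^{\delta-2}$. All estimates may then lose powers of $T$, and one parametrix and one energy inequality suffice.
3. We pass to the finite-dimensional complex only at $t=T^\ell$, with $\ell$ large. There, only the degree zero part of the spectral projection has to be approximated.
4. We construct $A'$ and $I$ by induction on the value of $h$. No triangulation or compactified unstable cell is needed.

Several ideas come from earlier work. Generalised metrics and the model operator are from [BG], and the comparison of small eigenforms with $V$ by integration is from [BZ2]. The weights in Section 4.c are Agmon's, and Section 4.b adapts the treatment of Getzler's rescaling in [BGV]. Twisted differentials that are triangular with respect to $h$ go back to Igusa and Klein, see [I].

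Apart from classical Morse and elliptic theory, we quote only the basic properties of torsion forms from [BL], standard formulas of local index theory from [BGV], and an algebraic identity from [MQ]. They are stated where they are used.

Section 1 constructs Thom–Smale models, and Section 2 defines the torsion forms. Section 3 deduces Theorem 0.1 from three propositions, which are proved in Section 4.

## 1. Generalised Thom–Smale complexes

We isolate the properties of $A'$ and $I$ that the proof needs, and then construct a pair that has them.

**1.a. Thom–Smale models.** Write $E=E^+\oplus E^-=T^sX\oplus T^uX$. The Morse lemma with parameters gives a *Morse chart*. This is a Euclidean metric on $E$ and a fibre-wise identification of neighbourhoods of $C$ in $E$ and in $M$, under which
$$h=h|_C+q,\qquad q(y)=\tfrac12\big(|y^+|^2-|y^-|^2\big).$$
In the chart, $F$ is the pull-back of $F|_C$. Locally on $B$, the covering $C$ has leaves $C_\alpha$ with critical values $h_\alpha$, and $V=\bigoplus V_\alpha$.

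**1.1. Definition.** A *Thom–Smale model* consists of a Morse chart, a flat superconnection $A'=\nabla^V+a'$ of total degree one, and an $\Omega^*(B)$-linear cochain map $I\colon\Omega^*(M;F)\to\Omega^*(B;V)$ of degree zero. Locally on $B$, we require that for some $\eta>0$, $c$ and $k$:

1. $a'_{\alpha\beta}=0$ unless $h_\beta\le h_\alpha-\eta$;
2. $|(I\omega)_b|\le c\,\|\omega\|_{C^k(X_b)}$, where $X_b=p^{-1}(b)$;
3. if $\omega$ vanishes on $\{h\le h_\alpha-\eta\}$, then $I_\alpha\omega$ is the integral of $\omega$ over the discs $\{y\in E^-|_{C_\alpha}: q(y)\ge-\eta\}$.

We call $(I_\alpha,(a'_{\alpha\beta})_\beta)$ the *row* of $\alpha$.

*1.2. Remark.* The pair of [G], Definition 1.60, is a Thom–Smale model. Conditions (1) and (3) are recorded in [G], Theorem 1.61, and (2) holds because that map is a combination of fibre integrals with smooth coefficients. So Theorem 0.1 includes the statement of [G]. This remark is not used below.

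Let $\lambda$ be a regular value of $h$ on all fibres over $U\subset B$. Put $M_\lambda=\{h\le\lambda\}|_U$ and $V_\lambda=\bigoplus_{h_\alpha<\lambda}V_\alpha$. By (1) and (3), the rows with $h_\alpha<\lambda$ define a cochain map $I_\lambda\colon\Omega^*(M_\lambda;F)\to\Omega^*(U;V_\lambda)$. The next lemma uses only these rows.

**1.3. Lemma.** *The map $I_\lambda$ is a quasi-isomorphism on each fibre.*

*Proof.* Fix a fibre and let $\lambda$ cross one critical value, from a level $\lambda'$ just below it. By (1), the new summands $V_\alpha$ form a subcomplex with zero differential. By (3), forms that vanish below $\lambda'$ are mapped to this subcomplex by integration over the unstable discs. By Morse theory this is an isomorphism on relative cohomology. Conclude by induction and the five lemma. □

For large $\lambda$, we see that $I$ identifies $(H,\nabla^H)$ with the cohomology of $(V,a'^{[0]})$ and its induced connection. The metric $g^H_V$ is the restriction of $g^V$ to harmonic elements.

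**1.b. Construction of a model.**

**1.4. Proposition.** *Every Morse chart belongs to a Thom–Smale model.*

*Proof.* Definition 1.1 is unaffected if we multiply $h$ and the metric of $E$ by a positive function on $B$, or add a function on $B$ to $h$. So assume that $h\ge1$ and that the chart contains the closed discs of radius $2$. We shall obtain $\eta=1$.

Work on a leaf $C_\alpha$ over $U\subset B$, and suppose that the rows with $h_\beta\le h_\alpha-1$ are known. Consider the mapping cone of $I$, with differential $\partial(\omega,v)=(d\omega,I\omega-A'v)$. Let $\rho$ be an $\Omega^*(U)$-linear map from the cone to $\Omega^*(U;V_\alpha)$, given by smooth families of currents on the fibres and of matrices. Say that $\rho$ has *height* $\le\lambda$ if its currents are supported in $\{h\le\lambda\}$ and it involves only those $v_\beta$ with $h_\beta\le\lambda$. On maps of height $\le h_\alpha-1$, the differential $\mathcal D\rho=\nabla^V\rho-(-1)^{\deg\rho}\rho\,\partial$ uses only known rows, and it does not increase the height.

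Let $\rho_0$ be integration of $\omega$ over the unstable disc of radius $2$. By Stokes' theorem, $\mathcal D\rho_0$ has height $\le h_\alpha-2$. It suffices to find $\rho_1$ of degree zero and height $<h_\alpha-1$ with $\mathcal D(\rho_0+\rho_1)=0$. Indeed, write
$$(\rho_0+\rho_1)(\omega,v)=I_\alpha\omega-\sum_\beta a'_{\alpha\beta}v_\beta .$$
Closedness says exactly that the $\alpha$-components of $Id-A'I$ and of $A'^2$ vanish, and (1)–(3) are clear.

*Claim. Let $\kappa$ be $\mathcal D$-closed over an open subset of $C$, of height $\le h_\alpha-c$, and let $1<c'<c$. Then $\kappa$ has a primitive of height $\le h_\alpha-c'$ that vanishes on every open set where $\kappa$ vanishes.*

Locally, choose a regular value $\lambda$ slightly above $h_\alpha-c$ and trivialise $(M_\lambda,F)$. Hodge theory with absolute boundary conditions retracts the de Rham complex of the fibre continuously onto its cohomology. Hence the cone of $I_\lambda$ is $\Omega^*(U)$-linearly homotopy equivalent to a flat superconnection $\partial'$ of finite rank. By Lemma 1.3, $\partial'^{[0]}$ has a contraction $k_0$. The operator $[\partial',k_0]$ is unipotent and commutes with $\partial'$, so $k_0[\partial',k_0]^{-1}$ contracts $\partial'$. Thus the cone of $I_\lambda$ has a contraction $k$, and $\pm\kappa k$ is a local primitive of $\kappa$.

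Glue such local primitives $\rho^i$ by a partition of unity $\phi_i$ on $C$. The error $\sum d\phi_i\,\rho^i$ is closed. It has higher horizontal degree than $\kappa$, and its height is larger by an arbitrarily small amount. After $\dim B+1$ repetitions the error is zero, which proves the claim.

Now put $C(j)=\{h|_C<j/2\}$, so that $C(1)$ is empty. Suppose that $\rho_1$ has been found over $C(j)$, with height $\le h_\alpha-1-1/j$. Over $C(j+1)$, the operator $\mathcal D$ uses only rows in $C(j-1)$. Take a cut-off function $\phi$ supported in $C(j)$ and equal to $1$ on $C(j-1)$. Apply the claim to $\mathcal D(\rho_0+\phi\rho_1)$ with $c'=1+1/(j+1)$, and subtract the primitive from $\phi\rho_1$. This gives a solution over $C(j+1)$ that agrees with the old one over $C(j-1)$. The solutions stabilise as $j\to\infty$. □

## 2. Torsion forms

We write both torsion forms as limits of transgression integrals.

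Put $f(z)=ze^{z^2}$. Let $\varphi$ multiply forms of degrees $2m$ and $2m+1$ by $(2\pi i)^{-m}$, and put $\operatorname{Str}=\varphi\operatorname{str}$. For a flat bundle, $\omega^F=(g^F)^{-1}\nabla^Fg^F$ and $f(\nabla^F,g^F)=\varphi\operatorname{tr}f(\omega^F/2)$. Adjoints are taken as in [BL]: they reverse products and change the sign of real one-forms on the base.

On every graded space, $N$ denotes the vertical degree *minus $n/2$*. We put $\nu_V=\operatorname{str}_VN$ and $\nu_H=\operatorname{str}_HN$. The operator $r_t$ multiplies $k$-forms on the base by $t^{-k/2}$. The sign $\equiv$ means equality modulo exact forms, and all estimates are locally uniform on $B$.

**2.a. Generalised metrics.** Let $A''$ be the adjoint of $A'$ for $g^V$. Call an even element $G\in\Omega^*(B;\operatorname{End}V)$ *admissible* if $G^{[0]}$ is positive and preserves the grading. Put
$$Y_G=\tfrac12(G^{-1}A''G-A'),\qquad f(G)=\operatorname{Str}f(Y_G).$$
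By flatness, $Y_G$ supercommutes with $G^{-1}A''G+A'$, so $f(G)$ is closed.

If $\bar G$ is admissible over $B\times[0,1]$ and restricts to $G_0$ and $G_1$ at the ends, put $\tilde f(G_0,G_1)=\int_0^1f(\bar G)$. Admissible elements form a convex set. By Stokes' theorem, $\tilde f(G_0,G_1)$ therefore depends only on $G_0$ and $G_1$ modulo exact forms, even if $\bar G$ contains the differential $ds$ of the parameter. It follows that
$$\tilde f(G_0,G_1)+\tilde f(G_1,G_2)\equiv\tilde f(G_0,G_2),\qquad d\tilde f(G_0,G_1)=f(G_1)-f(G_0).$$
For an ordinary path $G_s$,
$$\tilde f(G_0,G_1)=\int_0^1\operatorname{Str}\big(\tfrac12G_s^{-1}\dot G_s\,f'(Y_{G_s})\big)\,ds.\tag{2.1}$$
The form $\tilde f(\nabla^H,g_0^H,g_1^H)$ is defined in the same way.

**2.2. Lemma.** *Let $G$ be admissible, let $g^H_G$ be the metric that $G^{[0]}$ induces on $H$, and put $G\langle t\rangle=t^{N/2}r_tGr_t^{-1}t^{N/2}$. As $t\to\infty$, up to errors $O(t^{-1/2})$,*
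$$f(G\langle t\rangle)=f(\nabla^H,g^H_G),\qquad \tilde f(t^N,G\langle t\rangle)\equiv\tilde f(\nabla^H,g^H_V,g^H_G),\qquad\operatorname{Str}\big(Nf'(Y_{t^N})\big)=\nu_H .$$

*Proof.* Write $Y=Y_G$. Since $A'$ has total degree one, $Y_{G\langle t\rangle}$ is conjugate by $t^{N/2}$ to
$$\sqrt t\,r_tYr_t^{-1}=\sqrt t\,Y^{[0]}+Y^{[1]}+O(t^{-1/2}).$$
The operator $Y^{[0]}$ is skew-adjoint for $G^{[0]}$. Let $\Pi$ be the orthogonal projection onto its kernel $H$. On the lines $\operatorname{Re}\lambda=\pm1$ we have $(\lambda-\sqrt tY^{[0]})^{-1}=\Pi/\lambda+O(|\lambda|t^{-1/2})$. Expand the full resolvent in its finite Neumann series and integrate against $f$ or $f'$. This replaces the operator by $\Pi Y^{[1]}\Pi$ on $H$, up to $O(t^{-1/2})$.

The term $G^{[1]}$ contributes to $Y^{[1]}$ a commutator with the adjoint of $a'^{[0]}$, which $\Pi(\cdot)\Pi$ kills. By [BL], Proposition 2.6, the flat connection on $H$ and its adjoint are the compressions of the connection parts of $A'$ and its adjoint. Hence $\Pi Y^{[1]}\Pi=\omega^H/2$. This gives the first and third formulas, since positive even powers of $\omega^H$ are traceless in each degree. The second formula is the first one for $1+s(G-1)$ over $B\times[0,1]$. □

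**2.b. The torsion of a Thom–Smale model.** Let $G=\lambda^Ne^{-2Th^V}$, with $\lambda$ between $1$ and a fixed power of $T$. By Definition 1.1 (1), as $T\to\infty$,
$$G^{1/2}Y_GG^{-1/2}=\tfrac12\omega^V-T\,dh^V+O(T^{-\infty}).\tag{2.3}$$
The leading term has square $(\omega^V)^2/4$ and preserves each $V_\alpha$. So, up to $O(T^{-\infty})$,
$$\operatorname{Str}\big(Nf'(Y_G)\big)=\nu_V,\qquad\operatorname{Str}\big(h^Vf'(Y_G)\big)=\operatorname{str}h^V,\qquad f(G)=f(\nabla^V,g^V)-T\,d\operatorname{str}h^V.\tag{2.4}$$
Let $\gamma_{\rm E}$ be Euler's constant, and put
$$\mu=\int_0^1\big(f'(i\sqrt t/2)-1\big)\frac{dt}{2t}+\int_1^\infty f'(i\sqrt t/2)\frac{dt}{2t}=\frac{\log4-\gamma_{\rm E}}2-1 .$$

**2.5. Definition.** The torsion form of the model is
$$T_f=(\nu_V-\nu_H)\mu-\int_1^\infty\!\Big(\operatorname{Str}\big(Nf'(Y_{t^N})\big)-\nu_H\Big)\frac{dt}{2t}-\int_0^\infty\!\Big(\operatorname{Str}\big(h^Vf'(Y_{e^{-2Th^V}})\big)-\operatorname{str}h^V\Big)dT .$$

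This is [G], Definition 2.46, with $e^{-2T}$ substituted for the variable of the second integral. The integrals converge by Lemma 2.2 and (2.4), and the same estimates hold for derivatives along $B$. By (2.1),
$$T_f\equiv(\nu_V-\nu_H)\mu+\lim_{t,T\to\infty}\Big(-\tilde f\big(e^{-2Th^V},t^N\big)+\tfrac12\nu_H\log t+T\operatorname{str}h^V\Big).\tag{2.6}$$
Lemma 2.2 and (2.4) also give $dT_f=f(\nabla^V,g^V)-f(\nabla^H,g^H_V)$.

**2.c. Analytic torsion forms.** Regard $d^M$ as a flat superconnection on the bundle of fibre-wise forms over $B\times(0,\infty)\times[0,\infty)$. Give this bundle the $L_2$-metric of $g^{TX}/t$ and $e^{-2Th}g^F$. Conjugation by $\Gamma=t^{N/2}e^{-Th}$ makes the metric independent of $(t,T)$.

Let $\bar{\mathbb A}'$ be the conjugated superconnection and $\bar{\mathbb A}''$ its adjoint. Put $\bar{\mathbb A}=\frac12(\bar{\mathbb A}''+\bar{\mathbb A}')$ and $\bar{\mathbb X}=\frac12(\bar{\mathbb A}''-\bar{\mathbb A}')$. We omit the bar when $t$ and $T$ are fixed. Then
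$$\bar{\mathbb X}=\mathbb X+N\frac{dt}{2t}-h\,dT,\qquad\bar{\mathbb X}^2=-\bar{\mathbb A}^2,\qquad\mathbb A_{t,T}=\sqrt t\,r_t\mathbb A_{1,T}r_t^{-1},$$
and $\mathbb X$ scales in the same way as $\mathbb A$. The form
$$\Theta=\operatorname{Str}f(\bar{\mathbb X})$$
is closed, and its $dt$-component is $\operatorname{Str}(Nf'(\mathbb X))\,dt/2t$. The definition of the analytic torsion form in [BL] reads
$$\mathcal T_f=-\nu_H\mu+\lim_{t_0\to0,\ t_2\to\infty}\Big(-\int_{t_0}^{t_2}\Theta|_{T=0}+\tfrac12\nu_H\log t_2\Big).\tag{2.7}$$

**2.8. Theorem** ([BL], Theorems 3.16, 3.21, 3.23). *The limit (2.7) exists, and*
$$d\mathcal T_f=\int_{M/B}e(\nabla^{TX})\,f(\nabla^F,g^F)-f(\nabla^H,g^H_{L_2}).$$
*For any family, $\operatorname{Str}f(\mathbb X_{t,0})\to f(\nabla^H,g^H_{L_2})$ as $t\to\infty$.*

The forms $\operatorname{ch}^{\rm o}$, $\widetilde{\operatorname{ch}}{}^{\rm o}$, $T$ and $\mathcal T$ of Theorem 0.1 are by definition obtained from $f$, $\tilde f$, $T_f$ and $\mathcal T_f$ by multiplying the components of degrees $2m$ and $2m+1$ by
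$$c_m=\int_0^1\big(4s(1-s)\big)^m\,ds=\frac{4^m\,m!^2}{(2m+1)!}.$$

## 3. Higher analytic torsion and Morse functions

We reduce Theorem 0.1 to the evaluation of $\Theta$ along three segments.

**3.a. Reductions.** Let $\mathcal J$ be the last term in Theorem 0.1, with its component of degree $2m$ divided by $c_m$. We must prove
$$\mathcal T_f-T_f-\tilde f(\nabla^H,g^H_{L_2},g^H_V)\equiv-\int_{M/B}f(\nabla^F,g^F)\,(\nabla h)^*\psi+\mathcal J.\tag{3.1}$$
The formulas for $d\mathcal T_f$, $dT_f$, $d\tilde f$ and $d\psi$ show that the difference of the two sides is closed. Applying this over $B\times[0,1]$, we see that its class does not depend on $T^HM$, $g^{TX}$ and $g^F$. We may therefore assume that near $C$ these data come from the Morse chart, from a Euclidean connection on $E$ that preserves $E^\pm$, and from $g^F|_C$.

A closed form is exact if its integrals over compact cycles vanish. So the relation $\equiv$ is preserved by locally uniform limits.

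**3.b. A proof of Theorem 0.1.** Let $0<\delta<1\le\ell$. For large $T$, put
$$t_0=T^{\delta-2},\qquad t_1=T^\ell,\qquad t_2>t_1,$$
and consider the path in the parameter plane
$$(t_0,0)\xrightarrow{\ \gamma_1\ }(t_0,T)\xrightarrow{\ \gamma_2\ }(t_1,T)\xrightarrow{\ \gamma_3\ }(t_2,T)\xrightarrow{\ \gamma_4\ }(t_2,0).$$
The symbol $o(1)$ refers to letting first $t_2\to\infty$ and then $T\to\infty$. Let $g^H_T$ be the $L_2$-metric on $H$ for $g^{TX}$ and $e^{-2Th}g^F$. Put $\mathcal C=\operatorname{Str}\big(Th\,e^{-\mathbb A_{t_0,T}^2}\big)$.

**3.2. Proposition.** *If $\delta$ is small enough, then*
$$\int_{\gamma_1}\Theta\equiv\int_{M/B}f(\nabla^F,g^F)\,(\nabla h)^*\psi-\mathcal C+o(1).$$

**3.3. Proposition.** *For all $\delta$ and $\ell$,*
$$\int_{\gamma_2}\Theta-\mathcal C=\frac{\nu_V}2\log\frac{t_1T}\pi-\nu_V\mu-T\operatorname{str}h^V-\mathcal J+o(1).$$

**3.4. Proposition.** *If $\ell$ is large enough, then*
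$$\int_{\gamma_3}\Theta\equiv-\frac{\nu_V}2\log\frac{t_1T}\pi+\tilde f\big(e^{-2Th^V},t_2^N\big)+\tilde f(\nabla^H,g^H_V,g^H_T)+o(1).$$

*Proof of Theorem 0.1.* Existence is Proposition 1.4. By Theorem 2.8 for the base $B\times[0,T]$, the integral over $\gamma_4$ tends to $\tilde f(\nabla^H,g^H_T,g^H_{L_2})$ as $t_2\to\infty$. Since $\Theta$ is closed, adding the four integrals gives
$$\int_{t_0}^{t_2}\Theta|_{T=0}\equiv\int_{M/B}f(\nabla^F,g^F)(\nabla h)^*\psi-\mathcal J-\nu_V\mu-T\operatorname{str}h^V+\tilde f\big(e^{-2Th^V},t_2^N\big)+\tilde f(\nabla^H,g^H_V,g^H_{L_2})+o(1).$$
Insert this into (2.7) and compare with (2.6). The result is (3.1). □

## 4. The Witten deformation

After some preparation in Section 4.a, we prove Proposition 3.2 in Section 4.b. Section 4.c compares the heat operator with a harmonic oscillator. Propositions 3.3 and 3.4 follow from this comparison in Sections 4.d and 4.e. The letter $K$ denotes various constants.

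**4.a. Formulas and polynomial bounds.** Let $e_i$ be an orthonormal frame of $TX$; repeated indices are summed. Put $c_i=e^i\wedge-\iota_i$ and $\hat c_i=e^i\wedge+\,\iota_i$. Write $\omega=\omega^F$, and let $\nabla$ be induced by $\nabla^{TX}$ and $\nabla^F+\omega/2$. Let $\Omega$ be the curvature of $T^HM$, and let $S_{ij}$ be the horizontal one-form $Z\mapsto\frac12(\mathcal L_Zg^{TX})(e_i,e_j)$. By [BGV], Proposition 10.1,
$$d^M=e^i\wedge(\nabla-\tfrac12\omega)_{e_i}+(\nabla-\tfrac12\omega)^{\rm hor}+S_{ij}\,e^i\wedge\iota_j+\iota_\Omega .$$

Put $\epsilon=\sqrt t/2$, and let $\mathbf c$ replace each vertical $e^i$ in a form by $\epsilon c_i$. Take the adjoint of the last formula and use $S_{ij}c_i\hat c_j=2S_{ij}e^i\wedge\iota_j-S_{ii}$. This gives
$$\begin{aligned}\mathbb A&=\mathbb B+\hat c\big(\epsilon T\nabla h-\tfrac\epsilon2\omega(e_i)e_i\big),\\ \mathbb X&=\mathbb X_0-[\mathbb A,Th],\qquad\mathbb X_0=-\epsilon\,\hat c_i\nabla^\epsilon_i+\tfrac12\mathbf c(\omega),\end{aligned}\tag{4.1}$$
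where
$$\mathbb B=\epsilon c_i\nabla_i+\nabla^{\rm hor}+\tfrac12S_{ii}-\frac{c(\Omega)}{4\epsilon},\qquad\nabla_i^\epsilon=\nabla_i+\frac{S_{ij}c_j}{2\epsilon}+\frac{\langle\Omega,e_i\rangle}{4\epsilon^2}$$
are Bismut's rescaled superconnection and connection; compare [BL], Section 3.

Put $D_T=d^X+d^{X*}+T\hat c(\nabla h)$ and $\Delta_T=D_T^2$. Then
$$\Delta_T=\Delta_0+T^2|\nabla h|^2+T\cdot(\text{a bounded endomorphism}),\qquad\mathbb A^2=\tfrac t4\Delta_T+Q .$$
Here $Q$ is a fibre-wise first order operator of positive horizontal degree, and hence nilpotent.

We use the norms $\|w\|_k=\|(1+\Delta_T)^{k/2}w\|$. By elliptic regularity they are equivalent to the usual Sobolev norms up to powers of $\varrho=2+T+t+t^{-1}$. Call a family of operators

- *tame* if, for some $j$ and every $k$, its norm $H^{k+j}\to H^k$ is bounded by a power of $\varrho$;
- *smoothing* if, for every $k$, its norm $H^{-k}\to H^k$ is bounded by a power of $\varrho$.

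Differential operators with polynomially bounded coefficients are tame. The Volterra series of $e^{-\theta\mathbb A^2}$ in powers of $Q$ is finite. So this operator is tame if $\theta\ge0$ is polynomially bounded, and smoothing if $1/\theta$ is polynomially bounded too. The same holds for $\bar{\mathbb A}$.

For $T\ge1$, these statements also hold for the *model* family $E\to C$, with the function $h|_C+q$ and the pull-back of $F|_C$. There we use the Sobolev norms of the harmonic oscillator, and $Q$ has degree at most two in $(y,\partial_y)$. Model operators are marked with a hat.

**4.b. Small times.** On $\gamma_1$, the time is fixed. Let $T'\in[0,T]$ be the Witten parameter, and put $u=\epsilon T'$. By (4.1), $\bar{\mathbb X}=\mathbb X_0-[\bar{\mathbb A},T'h]$. Therefore
$$\Theta=\Xi-d\operatorname{Str}\big(T'h\,e^{-\bar{\mathbb A}^2}\big),\qquad\Xi=\operatorname{Str}\big(\mathbb X_0\,e^{-\bar{\mathbb A}^2}\big),\tag{4.2}$$
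and so $\int_{\gamma_1}\Theta\equiv\int_{\gamma_1}\Xi-\mathcal C$.

Let $U$ be the Gaussian Thom form of $TX$ from [MQ], and let $U_h$ be its pull-back to $M\times[0,\infty)$ by $u\nabla h$. By the definition of the Mathai–Quillen current, $(\nabla h)^*\psi=-\int_0^\infty\iota_{\partial_u}U_h\,du$. The fibre-wise $L_1$-norm of the integrand is $O(u^{-2})$.

**4.3. Lemma.** *There is a constant $K$ such that, for $0<\epsilon\le1$ and $u\ge0$,*
$$\Xi=\int_{M/B}f(\nabla^F,g^F)\,U_h+O\big(\epsilon(1+u)^K\big).$$

*Proof.* **Rescaling.** Fix a point $y$ of a fibre and write nearby points as $\exp_y(\epsilon v)$. Trivialise by radial parallel transport for $\nabla^\epsilon$. Apply Getzler's rescaling, in which $\epsilon c_i$ acts on $\Lambda T^*_yX$ as $e^i\wedge-\epsilon^2\iota_i$. Let $m^a$ denote these operators together with the horizontal one-forms.

Let $R$ be the curvature of $\nabla^{TX}$, a two-form on $M$. Let $\hat R$ be the part of the curvature of $\Lambda T^*X$ that is quadratic in the $\hat c_i$. We use two formulas from [BGV], Chapter 10. The first is the Lichnerowicz formula
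$$\mathbb B^2=-(\epsilon\nabla_i^\epsilon)^2+\tfrac{\epsilon^2}4\operatorname{scal}+\mathbf c\big(\hat R-\tfrac14\omega^2\big).$$
The second describes the radial gauge. In it, the $\epsilon c(e_i)$ are combinations of the $m^a$ with coefficients that are smooth in $\epsilon v$, and
$$\epsilon\nabla_i^\epsilon=\partial_i+v_j\,g_{ijab}(\epsilon v)\,m^am^b+\epsilon\,g_i(\epsilon v)$$
with smooth functions $g$. At $\epsilon=0$, this operator is $\partial_i-\frac14R_{ij}v_j$.

By (4.1), the rescaled $\bar{\mathbb A}^2$ thus has the form
$$L=-\partial_v^2+u^2|\nabla h(y)|^2+L'.$$
Each term of $L'$ is a smooth function of $\epsilon v$ times a polynomial in $v,\partial_v,u,\epsilon,m^a,du$. It has degree at most two in $v$, and it contains at least one of the factors $\epsilon$, $m^a$, $du$. Moreover,
$$L|_{\epsilon=0}=-\big(\partial_i-\tfrac14R_{ij}v_j\big)^2-\tfrac14\omega^2+W,\qquad W=\hat R+[\nabla,\hat c(u\nabla h)]+u^2|\nabla h|^2 ,$$
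where the coefficients are evaluated at $y$, and $\nabla$ includes $du\,\partial_u$.

**A parametrix.** Give $v$, $\partial_v$ and the heat time $\tau$ the *weights* $1$, $-1$ and $2$. The *order* of a term is the amount by which it raises the sum of the exterior degree and the power of $\epsilon$. In the Taylor series of $L'$, every term has weight $w\ge-1$ and order at least $\max(1,w-2)\ge(w+2)/5$.

We look for a formal solution of $(\partial_\tau+L)\Phi=0$ of the form
$$\Phi=(4\pi\tau)^{-n/2}\,e^{-|v|^2/4\tau-\tau u^2|\nabla h(y)|^2}\sum_{w\ge0}p_w,\qquad p_0=1,$$
where $p_w$ is a polynomial in $v$ and $\tau^{\pm1}$ of weight $w$. The operator $\partial_\tau+L-L'$ acts on the sum as $\partial_\tau+\tau^{-1}v\cdot\partial_v-\partial_v^2$. Its first two terms send $\tau^av^b$ to $(a+|b|)\tau^{a-1}v^b$, and its last term lowers $|b|$. So it is a bijection from weight $w$ to weight $w-2$ whenever $w>0$.

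Hence the $p_w$ exist and are unique. They are polynomials in $\epsilon$ and $u$, and by induction $p_w$ has order at least $w/5$. Since the exterior degree is bounded, $p_w$ is divisible by $\epsilon^{\lceil w/5\rceil-K}$.

Truncate the sum at weight $w_0$, and multiply by a cut-off function of $\epsilon v$. The error in the heat equation consists of terms of weight $\ge w_0-1$ and order $\ge w_0/5$, and of a term $O(e^{-c/\epsilon^2\tau})$ times powers of $1+u$. For $w_0>n+k$, its $C^k$-norm on the fibre is therefore
$$O\big(\epsilon^{w_0/5-K_k}(1+u)^{K'}\big)$$
uniformly in $0<\tau\le1$, with $K_k$ independent of $w_0$. By Duhamel's formula and tameness, the difference between the parametrix and the heat kernel satisfies an estimate of the same form. Take $w_0$ large. At $(\tau,v)=(1,0)$, the rescaled heat kernel and its first derivatives then agree with those of $\Phi|_{\epsilon=0}$ up to $O(\epsilon(1+u)^K)$.

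**The leading term.** By uniqueness, $\Phi|_{\epsilon=0}$ is Mehler's kernel ([BGV], Section 4.2). It is even in $v$, and its value at $(1,0)$ is
$$(4\pi)^{-n/2}\,{\det}^{1/2}\Big(\frac{R/2}{\sinh(R/2)}\Big)\,e^{\omega^2/4}\,e^{-W}.$$
At $v=0$ we have $\mathbb X_0=-\hat c_i\partial_i+\frac12\omega+O(\epsilon)$, and the derivative contributes nothing by evenness.

The supertrace extracts a constant multiple of the coefficient of $e^1\cdots e^n\hat c_1\cdots\hat c_n$, with a factor $\epsilon^n$ that cancels the Jacobian. The Mathai–Quillen identity ([MQ], Sections 2 and 4; add a trivial line if $n$ is odd) says that the coefficient of $\hat c_1\cdots\hat c_n$ in $\det^{1/2}\big(\frac{R/2}{\sinh(R/2)}\big)e^{-W}$ is a constant multiple of $U_h$.

This proves the lemma up to a factor that depends only on $n$. For $h=|y|^2/2$ on Euclidean space, the density multiplying $\operatorname{tr}f(\omega/2)$ is $\pi^{-n/2}u^ne^{-u^2|y|^2}$. It has integral one, so the factor is $1$. □

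*Proof of Proposition 3.2.* On $\gamma_1$ we have $\epsilon=\frac12T^{\delta/2-1}$ and $0\le u\le\frac12T^{\delta/2}$. The error in Lemma 4.3 integrates to $O(T^{\delta(K+2)/2-1})$, which tends to zero if $\delta\le1/(K+2)$. Since $f(\nabla^F,g^F)$ is odd, the main term integrates to $\int_{M/B}f(\nabla^F,g^F)(\nabla h)^*\psi+o(1)$. Now use (4.2). □

**4.c. Localisation at the critical points.** Put $L=\mathbb A^2_{1,T}$ and $\hat L=\hat{\mathbb A}^2_{1,T}$. Call a family of operators *negligible* if its norm $H^{-k}\to H^k$ is $O(T^{-\infty})$ for every $k$, and write $\approx$ for equality modulo such families.

Products of negligible and tame families are negligible. A negligible family has trace $O(T^{-\infty})$, because $(1+\Delta_T)^{-k}$ has polynomially bounded trace norm for large $k$. By interpolation, a smoothing family is negligible if its $L_2$-norm is $O(T^{-\infty})$.

**4.4. Lemma.** *Let $Z$ be a tame differential operator that vanishes on a fixed neighbourhood of $C$. Then $Ze^{-\theta L}\approx0\approx e^{-\theta L}Z$, uniformly for $t_0/2\le\theta\le t_1$. The same holds for $\hat L$.*

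*Proof.* Choose a function $0\le\phi\le1$ that vanishes near $C$ and equals $1$ near the support of $Z$. In the model, take $\phi=1$ outside a compact set. By the semigroup property and interpolation, it suffices to show that $e^{-\theta_0L}$, with $\theta_0=t_0/2$, has norm $O(T^{-\infty})$ from $L_2$ to $L_2(\{\phi=1\})$. The adjoint is treated in the same way.

Let $\phi'$ be a cut-off function that vanishes near $C$ and equals $1$ on $\operatorname{supp}\phi$. Since $|\nabla h|$ is bounded below on its support, for large $T$ we have
$$cT\|\phi'w\|\le\|D_T\phi'w\|\le K\|w\|_1 .$$
Put $\vartheta=T^{\delta/2}\phi\,\theta/\theta_0$ for $0\le\theta\le\theta_0$. Then $\partial_\theta\vartheta+|d\vartheta|^2\le KT^{2-\delta/2}\phi'^2$.

Conjugating $L$ by $r_{T^K}$ costs only a power of $T$. After doing so, we may assume that $|\langle e^\vartheta Qe^{-\vartheta}w,w\rangle|\le\frac18\|w\|_1^2$. For $w=e^\vartheta e^{-\theta L}w_0$ and large $T$, we obtain
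$$\begin{aligned}\tfrac12\partial_\theta\|w\|^2&=\big\langle(\partial_\theta\vartheta+\tfrac14|d\vartheta|^2)w,w\big\rangle-\tfrac14\|D_Tw\|^2-\operatorname{Re}\langle e^\vartheta Qe^{-\vartheta}w,w\rangle\\&\le\big(KT^{-\delta/2}+\tfrac18\big)\|w\|_1^2-\tfrac14\|D_Tw\|^2\ \le\ \tfrac14\|w\|^2 .\end{aligned}$$
So $w$ stays bounded. At $\theta=\theta_0$, the weight $e^\vartheta$ equals $\exp(T^{\delta/2})$ on $\{\phi=1\}$, which gives the claim. □

Let $\chi$ be a cut-off function that equals $1$ near $C$ and is supported where $M$ agrees with the model. Then
$$e^{-\theta L}\chi-\chi e^{-\theta\hat L}=-\int_0^\theta e^{-(\theta-\theta')L}\,[L,\chi]\,e^{-\theta'\hat L}\,d\theta'.$$
The commutator vanishes near $C$, and one of the two times is at least $\theta/2$. So Lemma 4.4 gives
$$e^{-\theta L}\approx\chi\,e^{-\theta\hat L}\chi\approx e^{-\theta\hat L}\qquad\text{for }t_0\le\theta\le t_1,\tag{4.5}$$
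where the first relation holds on $M$ and the second on $E$.

Recall that $e^{-\mathbb A^2}=r_te^{-tL}r_t^{-1}$ and $f'(\mathbb X)=(1-2\mathbb A^2)e^{-\mathbb A^2}$. It follows that $\mathcal C$, and the form $\Theta$ on $\gamma_2$, equal the push-downs by $\hat p$ of their model versions, up to $O(T^{-\infty})$.

**4.d. The model operator.** In the model, $\Omega$ is the vertical vector field $\xi=Ry$, where $R$ is the curvature of $E$. Flatness shows that the connection on fibre-wise scalar forms has curvature $-\mathcal L_\xi$. Expanding $4\hat{\mathbb A}^2=[\hat{\mathbb A}',\hat{\mathbb A}'']$ gives
$$4\hat{\mathbb A}^2=t\hat\Delta_T-2\mathcal L_\xi-t^{-1}|\xi|^2-(d\xi^\flat\wedge)+(d\xi^\flat\wedge)^*-\omega^2 .$$
The last term commutes with the others and contributes only a factor $\operatorname{rk}F$.

The finite Volterra series in $R$ is the Taylor series of the heat trace for a small real skew matrix $R$. We may therefore compute with such a matrix, and split $E^\pm$ into invariant planes and lines.

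Consider a plane in $E^\pm$ on which $R$ generates rotation with speed $x$. Put $s=tT$, $\varpi=\sqrt{s^2-x^2}$ and $w=y/\sqrt t$. The operator is $\mathcal H+\mathcal M$, where
$$\mathcal H=-\partial_w^2+\varpi^2|w|^2-2x\,(w_1\partial_{w_2}-w_2\partial_{w_1})$$
acts on functions and $\mathcal M$ acts on $\Lambda^*\mathbb R^2$. The eigenvalues of $\mathcal H$ are $2\varpi(j+k+1)-2ix(j-k)$ for $j,k\ge0$. On $\Lambda^1$, the operator $\mathcal M$ has eigenvalues $2ix$ and $-2ix$. On $\Lambda^0\oplus\Lambda^2$, it is
$$\begin{pmatrix}\mp2s&2x\\-2x&\pm2s\end{pmatrix},$$
with eigenvalues $2\varpi$ and $-2\varpi$. Thus
$$\operatorname{tr}e^{-\mathcal H/4}=\mathcal Z^{-1},\qquad\operatorname{str}e^{-\mathcal M/4}=\mathcal Z,\qquad\mathcal Z=4\sinh\frac{\varpi+ix}4\,\sinh\frac{\varpi-ix}4 .$$

We have $\partial_s\mathcal M=\pm2N$ and $\partial_s\mathcal H=\pm4Tq$. So the heat supertraces with insertions $1$, $N$ and $Tq$ are $1$, $\mp2z$ and $\pm z$, where $z=\partial_s\log\mathcal Z$. The partial fraction expansion of $\coth$ gives
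$$z(s,x)=\sum_{k\in\mathbb Z}\frac{2s}{s^2+16\pi^2k^2+8\pi kx},\qquad z(s,0)=\tfrac12\coth\frac s4 .\tag{4.6}$$
For a line in $E^\pm$, the two factors are $(2\sinh(s/4))^{-1}$ and $\pm2\sinh(s/4)$. The three supertraces are then $\pm1$ times $1$, $\mp z(s,0)$ and $\pm z(s,0)/2$.

Taking the product over planes and lines, we find
$$\begin{aligned}\sigma(s):=\hat p_*\operatorname{Str}\big(Ne^{-\hat{\mathbb A}^2}\big)&=-\operatorname{rk}F\ \hat p_*\Big((-1)^{\operatorname{ind}_h}\varphi\,(\operatorname{tr}_{E^+}-\operatorname{tr}_{E^-})\,z(s,iR)\Big),\\ \hat p_*\operatorname{Str}\big(Th\,e^{-\hat{\mathbb A}^2}\big)&=T\operatorname{str}h^V-\tfrac12\sigma(s).\end{aligned}$$

*Proof of Proposition 3.3.* Put $s_0=t_0T\to0$ and $s_1=t_1T\to\infty$. We have $f'(\hat{\mathbb X})=(1+2\partial_a)e^{-a\hat{\mathbb A}^2}|_{a=1}$. By scaling, replacing $\hat{\mathbb A}^2$ by $a\hat{\mathbb A}^2$ replaces $\sigma^{[2m]}(s)$ by $a^m\sigma^{[2m]}(as)$. By Section 4.c, the degree $2m$ part of $\int_{\gamma_2}\Theta-\mathcal C+T\operatorname{str}h^V$ is therefore, up to $o(1)$,
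$$(2m+1)\int_{s_0}^{s_1}\sigma^{[2m]}(s)\frac{ds}{2s}+\sigma^{[2m]}(s_1)-\tfrac12\sigma^{[2m]}(s_0).\tag{4.7}$$
This vanishes for odd $m$, because $z$ is even in $x$.

Let $m\ge2$ be even. By (4.6), the coefficient of $x^m$ in $z$ is
$$z_m(s)=\sum_{k\ne0}\frac{2s\,(8\pi k)^m}{(s^2+16\pi^2k^2)^{m+1}} .$$
It tends to zero as $s\to0$ and as $s\to\infty$. Using $\int_0^\infty(1+r^2)^{-m-1}dr=\frac\pi2\binom{2m}m4^{-m}$, we get
$$(2m+1)\int_0^\infty z_m(s)\frac{ds}{2s}=\frac{\zeta(m+1)}{4c_m(2\pi)^m}.$$
Now
$$\varphi\operatorname{tr}(iR)^m=(-1)^{m/2}\,m!\operatorname{ch}^{[2m]},\qquad\zeta'(-m)=(-1)^{m/2}\frac{m!\,\zeta(m+1)}{2(2\pi)^m}.$$
Hence (4.7) tends to $-\mathcal J^{[2m]}$.

For $m=0$, we have $\sigma^{[0]}=\nu_V\coth(s/4)$. By (4.6),
$$\int_{s_0}^{s_1}\coth\frac s4\,\frac{ds}s=\frac4{s_0}+\sum_{k\ge1}\frac2{\pi k}\arctan\frac{s_1}{4\pi k}+o(1)=\frac4{s_0}+\log\frac{s_1}{4\pi}+\gamma_{\rm E}+o(1).$$
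To see the last step, subtract $\sum_{k\le s_1/4\pi}1/k$. What remains is a Riemann sum for $\int_0^\infty(\frac2\pi\operatorname{arccot}r-1_{r\le1})\,dr/r$, and this integral vanishes by the substitution $r\mapsto1/r$. The poles in $s_0$ cancel in (4.7), which becomes $\nu_V\big(\frac12\log(s_1/\pi)-\mu\big)+o(1)$. □

**4.e. Small eigenvalues.** The kernel of $\hat\Delta_T$ is the isometric image of $V$ under
$$\hat Jv=(T/\pi)^{n/4}\,e^{-T|y|^2/2}\,v,$$
where $o(E^-)$ is identified with the volume forms of $E^-$. All other eigenvalues of $\hat\Delta_T$ are at least $2T$. Put $J=\chi\hat J$. The degree zero part of (4.5) at $\theta=1$ gives
$$e^{-\Delta_T/4}\approx JJ^*,\qquad J^*J\approx1 .$$
So for large $T$, the operator $\Delta_T/4$ has $\operatorname{rk}V$ eigenvalues of size $O(T^{-\infty})$, and the others exceed $2$. The projection $P_0$ onto the small eigenspaces satisfies $P_0\approx JJ^*$.

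Define
$$P=\frac1{2\pi i}\oint_{|\lambda|=t}(\lambda-\mathbb A^2)^{-1}\,d\lambda ,$$
and define $\bar P$ in the same way over $B\times\gamma_3$. The Neumann series in $Q$ is finite, so these are tame projections, and $P^{[0]}=P_0$. Since $4\mathbb A^2=[\mathbb A',\mathbb A'']$, the projection $P$ commutes with $\mathbb A'$ and $\mathbb A''$, and likewise for $\bar P$.

Put
$$\Gamma_V=(tT/\pi)^{N/2}e^{-Th^V},\qquad\mathbf I=\Gamma_V\,I\,\Gamma^{-1}.$$
Then $\mathbf I$ intertwines $\mathbb A'$ with $A'_\Gamma=\Gamma_VA'\Gamma_V^{-1}$.

To estimate $I_\alpha$, split its argument by a cut-off function of $h-h_\alpha$ that changes from $0$ to $1$ on $[-\eta,-\eta/2]$. By Definition 1.1 (2) and (3), $e^{-Th_\alpha}I_\alpha e^{Th}w$ is the integral of $e^{Tq}w$, times the cut-off, over the unstable disc, plus an error $O(T^ke^{-\eta T/2}\|w\|_{C^k})$. Hence $\mathbf I$ is polynomially bounded, and a Gaussian integral gives $\mathbf I^{[0]}J\approx1$.

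It follows that $\mathbf IPJ$ is invertible. Moreover, $PJ$ maps onto the image of $P$, because it does so modulo forms of positive degree. So
$$\mathbf J=PJ(\mathbf IPJ)^{-1}$$
is the inverse of $\mathbf I$ on the image of $P$. Put $\mathbf G=\mathbf J^*\mathbf J$ and $G(t)=\Gamma_V\mathbf G\Gamma_V$, which is admissible.

As $I$ has total degree zero, the operators $\mathbf I$, $P$, $\mathbf J$ and $\mathbf G$ at time $t$ are the conjugates by $r_t$ of their values at time $1$. At time $1$ they are polynomially bounded, and $\mathbf J^{[0]}\approx J$. Therefore
$$G(t)=G(1)\langle t\rangle,\qquad\mathbf G=1+O(T^{-\infty})+O\big(T^Kt^{-1/2}\big)\quad\text{for }t\ge1.\tag{4.8}$$

Let $A''_\Gamma=\Gamma_V^{-1}A''\Gamma_V$ be the adjoint of $A'_\Gamma$. The relation $\mathbb A'\mathbf J=\mathbf JA'_\Gamma$ gives $\mathbf J^*\mathbb A''=A''_\Gamma\mathbf J^*$. Since $\mathbb A''$ preserves the image of $\mathbf J$, we get $\mathbb A''\mathbf J=\mathbf J\,\mathbf G^{-1}A''_\Gamma\mathbf G$. Thus
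$$\mathbf I\,\mathbb X\,\mathbf J=\Gamma_V\,Y_{G(t)}\,\Gamma_V^{-1}.\tag{4.9}$$

*Proof of Proposition 3.4.* A contour integral around $[2t,\infty)$ shows that $e^{-\bar{\mathbb A}^2/2}(1-\bar P)$ is $e^{-t}$ times a tame family. The other factor $e^{-\bar{\mathbb A}^2/2}$ of the heat operator is smoothing. As $t\ge t_1\ge T$ on $\gamma_3$, the part $1-\bar P$ contributes $o(1)$ to $\int_{\gamma_3}\Theta$.

The construction leading to (4.9) also works over $B\times\gamma_3$. It shows that $\operatorname{Str}(f(\bar{\mathbb X})\bar P)=f(\bar G)$ for an admissible $\bar G$ that restricts to $G(t)$ at each time. By Section 2.a, with $\Gamma_V$ taken at $t_1$,
$$\int_{\gamma_3}\Theta\equiv\tilde f\big(G(t_1),\Gamma_V^2\big)+\tilde f\big(\Gamma_V^2,e^{-2Th^V}\big)+\tilde f\big(e^{-2Th^V},t_2^N\big)+\tilde f\big(t_2^N,G(t_2)\big)+o(1).$$

By (2.1) and (2.4), the second term is $-\frac12\nu_V\log(t_1T/\pi)+o(1)$.

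By Lemma 2.2 and (4.8), the fourth term tends to $\tilde f(\nabla^H,g^H_V,g^H_{G(1)})$ as $t_2\to\infty$. The map $I^{[0]}$ is an isometry from the complex of small eigenforms for $e^{-2Th}g^F$ onto $V$ with the metric $G(1)^{[0]}$. This complex contains the harmonic forms, so $g^H_{G(1)}=g^H_T$.

It remains to show that the first term is $o(1)$. Use the path $\Gamma_V\mathbf G_s\Gamma_V$ with $\mathbf G_s=1+s(\mathbf G-1)$, and let $Y_s$ be the corresponding operators, conjugated by $\Gamma_V$. Since $[A''_\Gamma,\mathbf G_s]=s[A''_\Gamma,\mathbf G]$, we have
$$Y_s=Y_0+s\,\mathbf G_s^{-1}\mathbf G\,(Y_1-Y_0).$$
By Definition 1.1 (1), $Y_s^{[0]}=O(T^{-\infty})$. By (2.3), $Y_0=O(T)$. By (4.9), $Y_1$ is obtained from its value at time $1$ by multiplying its component of degree $j$ by $t_1^{(1-j)/2}$. So its components of positive degree are $O(T^K)$, with $K$ independent of $\ell$.

Consequently $f'(Y_s)=O(T^K)$, again with $K$ independent of $\ell$. By (2.1) and (4.8), the first term is $O(T^{K-\ell/2})$. This tends to zero if $\ell$ is large. □
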